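\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algorithm}[thm]{Algorithm}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\bfb}{\mathbf{b}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\Chains}{Chains}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\comaj}{comaj}

\begin{document}

\title[A bijective proof of the chain formula]{A bijective proof of the
Chevalley--Stembridge chain formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal chains in the Bruhat order on $S_n$, counted with Chevalley
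weights, number $\binom n2!$. Billey, Holroyd and Young asked for a
bijective proof. We give one, and extend it to arbitrary positive integer
weights. The main step cuts any Gelfand--Tsetlin polytope with distinct
integer top entries into unit cubes, using only integer translations and
permutations within rows. It follows that the eigenvalues of the corners
of a unitarily invariant random Hermitian matrix with distinct integer
eigenvalues are, modulo $1$, independent uniform points. We also obtain a
$q$-analogue, and an identity relating Chevalley weights to Macdonald's
reduced word formula in every rank.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The degree of the flag variety can be computed as a weighted count of
chains of permutations, and the answer is a simple product. Fix $n\ge2$,
put $N=\binom n2$, and let $w_0=[n,\dots,2,1]$. A maximal chain in the
Bruhat order is a sequence $\id=\pi_0,\pi_1,\dots,\pi_N=w_0$ in which
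$\pi_t$ has $t$ inversions and arises from $\pi_{t-1}$ by exchanging the
entries in two positions $i_t<j_t$.

\begin{thm}[Chevalley \cite{Che}, Stembridge \cite{Ste}]\label{t:formula}
For integers $\lambda_1<\dots<\lambda_n$,
\begin{equation}\label{e:general}
\sum\ \prod_{t=1}^N(\lambda_{j_t}-\lambda_{i_t})
 =N!\,\prod_{i<j}\frac{\lambda_j-\lambda_i}{j-i},
\end{equation}
where the sum is over all maximal chains. In particular,
\begin{equation}\label{e:special}
\sum\,(j_1-i_1)(j_2-i_2)\cdots(j_N-i_N)=N!.
\end{equation}
\end{thm}

For example, $S_3$ has four maximal chains. Two of them use only adjacent
transpositions, and each of the other two exchanges positions $1$ and $3$
once. So \eqref{e:special} reads $1+1+2+2=3!$.

Stanley \cite{Sta} pointed out that \eqref{e:special} resembles
Macdonald's reduced word formula \cite[(6.11)]{Mac}, which gives the same
total $N!$ for weighted maximal chains in the weak order. Billey, Holroyd
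and Young proved Macdonald's formula bijectively and asked for a bijective
proof of \eqref{e:special} along similar lines
\cite[Open Problem 3]{BHY}. The closest later work known to us is that of
Gaetz and Gao \cite{GG}. They explained the coincidence algebraically, by
placing the Chevalley weights in a family of weights with the same total.

Here we construct a bijection. The left side of \eqref{e:general} counts
\emph{labelled chains}: maximal chains together with a word
$\bfb=(b_1,\dots,b_N)$ of integers such that
$\lambda_{i_t}\le b_t<\lambda_{j_t}$. Write $\Chains(\lambda)$ for the set
of these. The product on the right counts the set $\GT_\Z(\lambda)$ of
integer points in a half-open Gelfand--Tsetlin polytope $\GT(\lambda)$,
defined in Section~\ref{s:background}. These points are equivalent to
semistandard tableaux. For $\lambda=(1,\dots,n)$ there is exactly one.

\begin{thm}\label{t:main}
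Algorithm~\ref{a:main} is a bijection
$\Chains(\lambda)\to\GT_\Z(\lambda)\times S_N$. For
$\lambda=(1,\dots,n)$ it is a bijection from labelled chains to $S_N$.
\end{thm}

The bijection comes from a geometric statement. The points of
$\GT(\lambda)$ are triangular arrays with $N$ entries. The \emph{residue}
of a real number is its representative modulo $1$ in $(0,1]$.

\begin{thm}\label{t:cubes}
Algorithm~\ref{a:cubes} is a bijection
\[
\Phi:\GT(\lambda)\longrightarrow\GT_\Z(\lambda)\times(0,1]^N.
\]
If $\Phi(x)=(c,f)$, then each row of the array $f$ is a rearrangement of
the residues in the same row of $x$. There is a partition of
$\GT(\lambda)$ into finitely many convex pieces, on each of which $c$ and
the rearrangement are constant.
\end{thm}

One consequence is the following exact independence statement.

\begin{cor}\label{c:matrix}
Let $H=U\operatorname{diag}(\lambda_1,\dots,\lambda_n)U^*$, where the
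$\lambda_i$ are distinct integers and $U$ is a Haar random unitary matrix.
Let $E_k$ be the multiset of eigenvalues, taken modulo $1$, of the top
left $k\times k$ corner of $H$. Then $E_1,\dots,E_{n-1}$ are independent,
and $E_k$ is distributed as $k$ independent uniform points of
$\mathbb R/\Z$.
\end{cor}

The construction has two parts. First we sort the labels of a chain by
local moves. The sorted chain records the motion of non-colliding
particles, and so gives a point of $\GT(\lambda)$ whose residues remember
the original order of the steps. Next we alternate two operations on the
particle paths. One exchanges the tails of two paths that meet. The other
exchanges the residues carried by two paths that jump in equally many unit
intervals. When the process stops, no path jumps twice in a unit interval,
and the residues can be read off as a permutation.

Several ingredients are borrowed. Local moves on Bruhat intervals of
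length two appear in Lenart's growth diagrams \cite{Len}. The relation of
weighted chains to Gelfand--Tsetlin volumes and shifted tableaux is
developed in \cite{PS,Pos}. Tail swapping is due to Lindstr\"om and to
Gessel and Viennot \cite{Lin,GV}, and the alternation of two involutions
is the principle of Garsia and Milne \cite{GM}. Our second operation
reflects a factorization of the path matrix into triangular factors. A
factorization of this kind also underlies the Aztec diamond bijection of
Bosio and van Leeuwen \cite{BvL}.

The result has limitations. It concerns only the symmetric group, while
Stembridge's formula holds for all Weyl groups. The bijection relies on
the involution principle instead of a bumping algorithm like that of
\cite{BHY}, and we prove no polynomial bound on its running time. The two
further identities in Sections~\ref{s:q} and~\ref{s:mac} are proved
algebraically.

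Section~\ref{s:background} contains the definitions.
Section~\ref{s:sort} turns labelled chains into patterns, and
Section~\ref{s:cubes} proves Theorem~\ref{t:cubes} and
Corollary~\ref{c:matrix}. These are combined in Section~\ref{s:bij}.
Section~\ref{s:q} gives the $q$-analogue, and Section~\ref{s:mac} the
connection with Macdonald's formula. Section~\ref{s:future} lists open
problems.

\section{Background}\label{s:background}

Throughout, $\lambda_1<\dots<\lambda_n$ are fixed integers.

\subsection{Permutations and chains}
We write permutations in one-line notation, and $\ell(\pi)$ is the number
of inversions of $\pi$. A \emph{descent} of $\pi$ is an index $m$ with
$\pi(m)>\pi(m+1)$. For $i<j$, the permutation $\pi t_{ij}$ is obtained by
exchanging the entries in positions $i$ and $j$. It is longer than $\pi$
exactly when $\pi(i)<\pi(j)$. It is longer by exactly one when, in
addition, no $m$ with $i<m<j$ has $\pi(i)<\pi(m)<\pi(j)$. In that case we
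write $\pi\lessdot\pi t_{ij}$ and call this pair a \emph{cover}. The cover
\emph{admits} $k$ if $i\le k<j$.

The \emph{stage} of a real number $z\in[\lambda_1,\lambda_n)$ is the index
$k(z)$ with $\lambda_{k(z)}\le z<\lambda_{k(z)+1}$. An integer $b$ is a
valid label for a cover exactly when the cover admits $k(b)$.

\begin{lem}\label{l:descent}
If $\pi\lessdot\pi t_{ij}$ and $m$ is a descent of $\pi t_{ij}$ but not of
$\pi$, then $(i,j)=(m,m+1)$.
\end{lem}

\begin{proof}
The entry in position $i$ increases and the entry in position $j$
decreases, so $m=i$ or $m+1=j$. If $m=i$ and $m+1<j$, then
$\pi(i)<\pi(m+1)<\pi(j)$. If $m+1=j$ and $i<m$, then
$\pi(i)<\pi(m)<\pi(j)$. Neither is possible in a cover.
\end{proof}

\subsection{Gelfand--Tsetlin patterns}
Let $T=\{(r,m): r,m\ge1,\ r+m\le n\}$. This set has $N$ elements, and we
identify $(0,1]^N$ with $(0,1]^T$. \emph{Row $m$} of an array indexed by
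$T$ consists of its $n-m$ entries with second index $m$.

\begin{defn}
A \emph{pattern} is a real array $x=(x_{r,m})_{(r,m)\in T}$ such that,
with $x_{r,0}=\lambda_r$,
\begin{equation}\label{e:interlace}
x_{r,m-1}<x_{r,m}\le x_{r+1,m-1}\qquad\text{for all }(r,m)\in T.
\end{equation}
The set of patterns is $\GT(\lambda)$, and the set of integer patterns is
$\GT_\Z(\lambda)$.
\end{defn}

Subtracting $r+m$ from each $x_{r,m}$ turns integer patterns into ordinary
Gelfand--Tsetlin patterns, which have weak inequalities, with top row
$(\lambda_r-r)_r$. So Weyl's dimension formula gives
\[
d(\lambda):=|\GT_\Z(\lambda)|=\prod_{i<j}\frac{\lambda_j-\lambda_i}{j-i}.
\]
In its hook-content form this has a bijective proof \cite{Kra}. For
$\lambda=(1,\dots,n)$ no formula is needed, since \eqref{e:interlace}
forces an integer pattern to have $x_{r,m}=r+m$.

\subsection{Path families}

\begin{defn}
A \emph{family} is a tuple $P=(P_1,\dots,P_n)$ of finite sets
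$P_r\subset(\lambda_r,\lambda_n]$ whose sizes are $0,1,\dots,n-1$ in some
order. Its \emph{sign} is the sign of the permutation $r\mapsto n-|P_r|$.
Its \emph{row} $m$ is the multiset of $m$th smallest elements of those
$P_r$ with $|P_r|\ge m$.
\end{defn}

We picture $P_r$ as the path of a particle that appears at height $0$ at
time $\lambda_r$ and jumps up by one at each time in $P_r$. Its height is
\[
h_r(\theta)=|P_r\cap(-\infty,\theta]|,\qquad
\lambda_r\le\theta\le\lambda_n.
\]
Paths $r<s$ \emph{meet} at time $\theta\in[\lambda_s,\lambda_n]$ if
$h_r(\theta)=h_s(\theta)$.

\begin{lem}\label{l:nonmeeting}
The rule $P_r=\{x_{r,1},\dots,x_{r,n-r}\}$ is a row-preserving bijection
from patterns to families in which no two paths meet. All such families
have sign $+1$.
\end{lem}

\begin{proof}
Suppose no two paths meet. The difference $h_r-h_{r+1}$ is nonnegative at
time $\lambda_{r+1}$, changes by at most one at any time, and is never
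zero. So it is always positive. Hence $|P_1|>\dots>|P_n|$, which forces
$|P_r|=n-r$. For a family with these sizes, positivity of $h_r-h_{r+1}$
says that particle $r$ reaches each height $m\le n-r$ no later than
particle $r+1$ reaches height $m-1$. This is the right inequality in
\eqref{e:interlace}. The left inequality says that $P_r$ is listed in
increasing order and lies above $\lambda_r$. Conversely, a pattern
satisfies $x_{r,m}\le\lambda_{r+m}\le\lambda_n$, so it defines a family,
and all the differences $h_r-h_{r+1}$ of this family are positive.
\end{proof}

From now on we identify patterns with these families.

\begin{defn}[Tail swap]
Let $P$ be a family in which some paths meet. Let $\theta$ be the earliest
time of a meeting, and let $(r,s)$ be the lexicographically first pair
that meets at time $\theta$. Define $\tau(P)$ by exchanging
$P_r\cap(\theta,\infty)$ with $P_s\cap(\theta,\infty)$.
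\end{defn}

There is an earliest time because heights are right-continuous step
functions.

\begin{lem}\label{l:tau}
The map $\tau$ is a sign-reversing involution on the families that have a
meeting, and it preserves every row.
\end{lem}

\begin{proof}
Both tails lie after time $\theta\ge\lambda_s>\lambda_r$. Since
$h_r(\theta)=h_s(\theta)$, each moved element keeps its rank within its
path, and the distinct sizes $|P_r|$ and $|P_s|$ are exchanged. So
$\tau(P)$ is a family with the same rows and the opposite sign. No height
changes up to time $\theta$, so a second application selects the same
$\theta$, $r$ and $s$.
\end{proof}

\section{From labelled chains to patterns}\label{s:sort}

We begin with a move that exchanges two consecutive labels. Say that
$u\lessdot v\lessdot w$ \emph{admits} $(k,l)$ if its first cover admits
$k$ and its second admits $l$.

Given $u\lessdot v\lessdot w$, define the \emph{companion} $\bar v$ as
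follows. If the two transpositions are disjoint, perform them in the other
order, and let $\bar v$ be the intermediate permutation. Otherwise they
involve three positions $p_1<p_2<p_3$. By the description of covers, the
relative orders of $u,v,w$ in these positions form a chain of two covers
in $S_3$. There is exactly one other such chain in $S_3$ with the same
ends. Let $\bar v$ be obtained from $u$ by arranging the three entries
according to the middle term of that chain.

In both cases the steps $u\to\bar v\to w$ are transpositions that increase
length. Since $\ell(w)=\ell(u)+2$, they are covers. The companion of
$\bar v$ is $v$.

\begin{defn}[Label exchange]
Suppose $u\lessdot v\lessdot w$ admits $(k,l)$. If it also admits $(l,k)$,
leave it unchanged. Otherwise replace $v$ by $\bar v$.
\end{defn}

\begin{lem}\label{l:exchange}
Label exchange is a bijection from the chains $u\lessdot v\lessdot w$ that
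admit $(k,l)$ to those that admit $(l,k)$. Its inverse is label exchange
with $k$ and $l$ interchanged.
\end{lem}

\begin{proof}
Let $e(k,l)$ be the number of the two chains through $v$ and $\bar v$ that
admit $(k,l)$. We claim that $e(k,l)=e(l,k)$. This is clear for disjoint
transpositions. Otherwise let $A$ and $B$ be the indicator functions of
$[p_1,p_2)$ and $[p_2,p_3)$. There are four cases:
\[
\begin{array}{|c|c|c|}
\hline
\text{one chain}&\text{its companion}&e\\
\hline
123,\,213,\,231&123,\,132,\,231&A\otimes B+B\otimes(A+B)\\
123,\,132,\,312&123,\,213,\,312&B\otimes A+A\otimes(A+B)\\
213,\,231,\,321&213,\,312,\,321&B\otimes A+(A+B)\otimes B\\
132,\,312,\,321&132,\,231,\,321&A\otimes B+(A+B)\otimes A\\
\hline
\end{array}
\]
In each case $e$ is symmetric.

Now let $v$ admit $(k,l)$. If it admits $(l,k)$, it is fixed in both
directions. If not, then $1\le e(k,l)=e(l,k)\le1$. Hence $\bar v$ admits
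$(l,k)$ but not $(k,l)$, and the reverse exchange returns it to $v$.
\end{proof}

Once the labels are sorted, a chain has a rigid form.

\begin{lem}\label{l:sorted}
Let $z_1<\dots<z_N$ be non-integers in $(\lambda_1,\lambda_n)$. The rule
\[
P_r=\{z_t: i_t=r\}
\]
is a bijection from the maximal chains whose $t$th cover admits $k(z_t)$
for all $t$ to the patterns whose entries are $z_1,\dots,z_N$.
\end{lem}

\begin{proof}
Call $\pi$ \emph{$k$-sorted} if $\pi(1)>\dots>\pi(k)$ and
$\pi(k+1)<\dots<\pi(n)$. Given a chain, perform its $t$th step at time
$z_t$, and let $\pi^\theta$ be the permutation reached at time $\theta$.

Suppose $\lambda_k\le\theta\le\lambda_{k+1}$. The steps already made have
stage at most $k$, and the remaining steps have stage at least $k$. By
Lemma~\ref{l:descent}, a descent at $m$ can be created only by a step of
stage $m$. The identity has no descents, while $w_0$ has all of them. So
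$\pi^\theta$ has no descent at any $m>k$ and has a descent at every $m<k$.
That is, $\pi^\theta$ is $k$-sorted. It follows that
\begin{equation}\label{e:birth}
\pi^{\lambda_k}(k)=1\qquad(1\le k\le n).
\end{equation}
Indeed, for $1<k<n$ this permutation is both $(k-1)$-sorted and
$k$-sorted, and for $k=1$ and $k=n$ it is $\id$ and $w_0$.

Consider a step of stage $k$. It exchanges a value $a$ in a position
$i\le k$ with a value $a'>a$ in a position $j>k$, and it joins two
$k$-sorted permutations. A value strictly between $a$ and $a'$ would lie
among the first $k$ positions or among the last $n-k$. In either case the
exchange would destroy the monotonicity of that part. Hence $a'=a+1$.

Every step with $i_t=r$ occurs after time $\lambda_r$, and every step
after that time has $j_t>r$. Together with \eqref{e:birth}, this gives
\begin{equation}\label{e:height}
h_r(\theta)=\pi^\theta(r)-1\qquad(\theta\ge\lambda_r).
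\end{equation}
So $|P_r|=n-r$ and no two paths meet. Thus $P$ is a pattern. It determines
the chain, because a $k$-sorted permutation is determined by its first $k$
entries.

Conversely, take a pattern with entries $z_1,\dots,z_N$. For
$\theta\in[\lambda_k,\lambda_{k+1}]$, let $\pi^\theta$ be the $k$-sorted
permutation whose first $k$ entries are given by \eqref{e:height}. At time
$\lambda_{k+1}$ these entries all exceed $1$, so the entry in position
$k+1$ is $1$. The definitions on consecutive intervals therefore agree.
At a time $z_t$ of stage $k$, one of the first $k$ entries rises from $a$
to $a+1$, and $a+1$ was not among them. This exchanges the values $a$ and
$a+1$, so it is a cover admitting $k$. The resulting chain runs from $\id$
to $w_0$ and maps to the given pattern.
\end{proof}

Call a pattern \emph{standard} if its residues are
$\frac1{N+1},\dots,\frac N{N+1}$ in some order.

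\begin{algorithm}[Sorting Map]\label{a:sort}\

\noindent\textbf{Input}: A labelled chain with label word $\bfb$.

\noindent\textbf{Output}: A standard pattern.
\begin{enumerate}
\item Let $z_1<\dots<z_N$ be the numbers $b_t+\frac t{N+1}$, for
$1\le t\le N$, in increasing order.
\item If $\bfb$ is weakly increasing, go to step 4.
\item Take the least $t$ with $b_t>b_{t+1}$. Apply label exchange to
$\pi_{t-1}\lessdot\pi_t\lessdot\pi_{t+1}$ with
$(k,l)=(k(b_t),k(b_{t+1}))$. Swap $b_t$ and $b_{t+1}$, and return to
step 2.
\item Return the pattern that Lemma~\ref{l:sorted} assigns to the current
chain and $z_1,\dots,z_N$.
\end{enumerate}
\end{algorithm}

\begin{prop}\label{p:sort}
The Sorting Map is a bijection from $\Chains(\lambda)$ to the set of
standard patterns.
\end{prop}

\begin{proof}
Fix a word $\bfb$ of $N$ integers in $[\lambda_1,\lambda_n)$. The
positions used in step 3 depend only on $\bfb$, and the final word is
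$(\lfloor z_1\rfloor,\dots,\lfloor z_N\rfloor)$. By
Lemmas~\ref{l:exchange} and~\ref{l:sorted}, the algorithm matches the
chains labelled by $\bfb$ bijectively with the patterns whose set of
entries is $\{b_t+\frac t{N+1}\}$. The set of entries of a standard
pattern has this form for exactly one word $\bfb$.
\end{proof}

\section{Cutting the Gelfand--Tsetlin polytope into cubes}\label{s:cubes}

We now construct a second involution on families. It separates the unit
intervals in which a path jumps from the residues of its jumps.

The \emph{skeleton} of the path $P_r$ is the set of integers
\[
C_r=\{\lceil z\rceil: z\in P_r\}\subset(\lambda_r,\lambda_n].
\]
Write $C_r=\{c_1<\dots<c_{d_r}\}$. The \emph{filling} of $P_r$ is the
sequence $(B_1,\dots,B_{d_r})$, where $B_a$ is the set of residues of the
elements of $P_r\cap(c_a-1,c_a]$. These data are independent: any
$d$-element set of integers in $(\lambda_r,\lambda_n]$ and any sequence of
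$d$ nonempty finite subsets of $(0,1]$ come from exactly one path. The
filling alone determines the size of the path, and also the residue of its
$m$th smallest element for each $m$.

Call a family \emph{sparse} if $d_1,\dots,d_n$ are distinct. For a sparse
family,
\[
N=0+1+\dots+(n-1)\le\sum_rd_r\le\sum_r|P_r|=N.
\]
Hence $d_r=|P_r|$ for every $r$. So $C=(C_1,\dots,C_n)$ is itself a family,
with the same sign as $P$. The fillings are sequences of single residues,
one of each length $0,1,\dots,n-1$. Record the filling of length $n-r$ as
$(f_{r,1},\dots,f_{r,n-r})$. This gives a bijection
\begin{equation}\label{e:sparse}
P\longleftrightarrow(C,f)
\end{equation}
between sparse families and pairs consisting of an integer family $C$ and
an arbitrary array $f\in(0,1]^T$. Row $m$ of $f$ lists the residues of row
$m$ of $P$.

Call $P$ \emph{terminal} if it is sparse and no two paths of $C$ meet. By
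Lemma~\ref{l:nonmeeting}, terminal families have sign $+1$, and
\eqref{e:sparse} identifies them with $\GT_\Z(\lambda)\times(0,1]^T$.

\begin{defn}[Filling swap]
For a family $P$ that is not terminal, define $\beta(P)$ as follows.
\begin{enumerate}
\item If $P$ is not sparse, take the lexicographically first pair $r<s$
with $d_r=d_s$. Exchange the fillings of $P_r$ and $P_s$, keeping all
skeletons.
\item If $P$ is sparse and corresponds to $(C,f)$, let $\beta(P)$
correspond to $(\tau(C),f)$.
\end{enumerate}
\end{defn}

When $\lambda=(1,\dots,n)$, the second case never arises. For then
$d_r\le n-r$, so a sparse family has $d_r=n-r$ for all $r$, and $C$ is the
unique integer pattern.

\begin{lem}\label{l:beta}
The map $\beta$ is a sign-reversing involution on the families that are
not terminal. It preserves the multiset of residues in each row.
\end{lem}

\begin{proof}
In the first case the numbers $d_1,\dots,d_n$ are unchanged. So the result
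is not sparse, and a second application exchanges the same two fillings.
The distinct sizes $|P_r|$ and $|P_s|$ are exchanged, so the result is a
family of the opposite sign. In the second case these properties follow
from Lemma~\ref{l:tau}, since $\tau$ takes integer families to integer
families. In both cases the collection of fillings is unchanged, and it
determines the residues in each row.
\end{proof}

\begin{algorithm}[Cube Map]\label{a:cubes}\

\noindent\textbf{Input}: A pattern $x\in\GT(\lambda)$.

\noindent\textbf{Output}: $\Phi(x)=(c,f)\in\GT_\Z(\lambda)\times(0,1]^T$.
\begin{enumerate}
\item Let $P$ be the family of $x$.
\item If $P$ is terminal, return the pair given by \eqref{e:sparse} and
\textbf{stop}.
\item Set $P\leftarrow\tau(\beta(P))$ and return to step 2.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[Inverse Cube Map]\label{a:inverse}\

\noindent\textbf{Input}: A pair $(c,f)\in\GT_\Z(\lambda)\times(0,1]^T$.

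\noindent\textbf{Output}: The pattern $\Phi^{-1}(c,f)$.
\begin{enumerate}
\item Let $P$ be the terminal family corresponding to $(c,f)$.
\item If no two paths of $P$ meet, return $P$ and \textbf{stop}.
\item Set $P\leftarrow\beta(\tau(P))$ and return to step 2.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{t:cubes}]
Fix the multiset of residues in each row. Only finitely many families have
these residues, since all entries lie in $(\lambda_1,\lambda_n]$. Form a
multigraph on them by joining $P$ to $\tau(P)$ and to $\beta(P)$ whenever
these are defined. By Lemmas~\ref{l:tau} and~\ref{l:beta}, every vertex
lies on at most one edge of each kind, and every edge joins families of
opposite signs. So each component is a path or a cycle along which the two
kinds of edge alternate.

The vertices with no $\tau$-edge are the patterns, and the vertices with
no $\beta$-edge are the terminal families. All of these have sign $+1$.
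Therefore a component that is a path has an even number of edges. One of
its ends is thus a pattern and the other is terminal; an isolated vertex
is both. Algorithms~\ref{a:cubes} and~\ref{a:inverse} traverse such a
component in opposite directions. Hence both are well defined, both
terminate, and they are mutually inverse. They preserve the residues in
each row.

Finally, say that two patterns have the same \emph{type} if corresponding
entries have the same ceilings, and if their residues, together with the
number $1$, are in the same weak order. There are finitely many types, and
each is a convex set. Every choice made by the algorithm depends only on
comparisons among entries and integers, and the entries that occur are
integer translates of the original ones. So the algorithm makes the same
choices on all patterns of one type. Thus $c$ and the rearrangement are
constant on each type.
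\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:matrix}]
We may assume $\lambda_1<\dots<\lambda_n$. By a theorem of Baryshnikov
\cite{Bar}, the array whose row $m$ lists in increasing order the
eigenvalues of the corner of size $n-m$ is uniformly distributed on the
closure of $\GT(\lambda)$. On each type, $x\mapsto f$ is a translation
followed by a permutation of coordinates, so it preserves volume. Hence
$\Phi$ carries the uniform distribution to the uniform distribution on
$\GT_\Z(\lambda)\times(0,1]^T$. The entries of $f$ are therefore
independent and uniform. Row $m$ of $f$, taken as a multiset modulo $1$,
is $E_{n-m}$.
\end{proof}

There is also a consequence for lattice points. Its case $M=2$,
$\lambda=(1,\dots,n)$ is an enumeration by $2^{\binom n2}$, as for the
Aztec diamond \cite{EKLP}.

\begin{cor}
For each positive integer $M$, the Cube Map induces a bijection
\[
\GT_\Z(M\lambda)\longrightarrow\GT_\Z(\lambda)\times(\Z/M\Z)^T
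\]
that preserves the multiset of classes modulo $M$ in each row.
\end{cor}

\begin{proof}
Division by $M$ identifies $\GT_\Z(M\lambda)$ with the points of
$\GT(\lambda)$ whose residues lie in $\{\frac1M,\dots,\frac MM\}$. Restrict
$\Phi$ to these points.
\end{proof}

\section{Bijective proof of the chain formula}\label{s:bij}

\begin{algorithm}[Chain Map]\label{a:main}\

\noindent\textbf{Input}: A labelled chain in $\Chains(\lambda)$.

\noindent\textbf{Output}: A pair $(c,\sigma)\in\GT_\Z(\lambda)\times S_N$.
\begin{enumerate}
\item Apply the Sorting Map to obtain a standard pattern $x$.
\item Compute $\Phi(x)=(c,f)$.
\item Let $\sigma$ list the numbers $(N+1)f_{r,m}$ in lexicographic order
of $(r,m)$. Return $(c,\sigma)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Step 1 is a bijection onto the standard patterns by
Proposition~\ref{p:sort}. Since $\Phi$ preserves residues, it maps these
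bijectively onto the pairs $(c,f)$ in which $f$ contains each of
$\frac1{N+1},\dots,\frac N{N+1}$ once. Step 3 identifies such arrays $f$
with $S_N$.
\end{proof}

In the examples $\lambda=(1,\dots,n)$, and a symbol such as $2_5$ stands
for $2+\frac5{N+1}$. We separate the paths of a family by bars and omit
the empty path $P_n$.

\begin{example}
Here is the whole bijection for $n=3$.
\[
\begin{array}{|c|c|c|c|c|}
\hline
\text{chain}&\bfb&\text{pattern}&\text{terminal family}&\sigma\\
\hline
123,213,312,321&112&1_1\,1_2\mid2_3&1_3\,2_2\mid2_1&321\\
123,213,231,321&121&1_1\,1_3\mid2_2&1_2\,2_3\mid2_1&231\\
123,132,231,321&211&1_2\,1_3\mid2_1&1_1\,2_3\mid2_2&132\\
123,213,312,321&122&1_1\,2_2\mid2_3&1_1\,2_2\mid2_3&123\\
123,132,312,321&212&1_2\,2_1\mid2_3&1_2\,2_1\mid2_3&213\\
123,132,231,321&221&1_3\,2_1\mid2_2&1_3\,2_1\mid2_2&312\\
\hline
\end{array}
\]
\end{example}

\begin{example}
For $n=4$, take $\bfb=(1,2,3,1,2,3)$ and the chain
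\[
1234,\ 2134,\ 3124,\ 3142,\ 4132,\ 4312,\ 4321.
\]
Label exchanges at $t=3,2,4$ produce the chain
\[
1234,\ 2134,\ 3124,\ 4123,\ 4213,\ 4312,\ 4321
\]
with labels $(1,1,2,2,3,3)$. The Cube Map then runs as follows.
\[
\begin{array}{|c|l|l|l|c|}
\hline
&P_1&P_2&P_3&\text{sign}\\
\hline
\text{pattern}&1_1\,1_4\,2_2&2_5\,3_3&3_6&+\\
\beta&1_5\,2_3&2_1\,2_4\,3_2&3_6&-\\
\tau&1_5\,2_4\,3_2&2_1\,2_3&3_6&+\\
\beta&1_5\,2_4\,3_2&2_6&3_1\,3_3&-\\
\tau&1_5\,2_4\,3_2&2_6\,3_3&3_1&+\\
\hline
\end{array}
\]
The last family is terminal, and $\sigma=542631$. In every line the
subscripts in rows $1$, $2$ and $3$ of the family are $\{1,5,6\}$,
$\{3,4\}$ and $\{2\}$.
\end{example}

\section{A $q$-analogue of the chain formula}\label{s:q}

Fomin and Stanley \cite{FS} refined Macdonald's formula by the comajor
index. Labelled chains have a similar refinement. Give step $t$ of a
labelled chain the \emph{key} $\kappa_t=(b_t,v_t)$, where
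$v_t=\pi_{t-1}(j_t)$ is the larger of the two values exchanged. Order keys
lexicographically. Consecutive keys differ: if $b_t=b_{t+1}$ has stage $k$,
then $v_t$ is among the first $k$ entries of $\pi_t$ and $v_{t+1}$ is not.
For a labelled chain $\gamma$, put
\[
\Des(\gamma)=\{t:\kappa_t>\kappa_{t+1}\},\qquad
\comaj(\gamma)=\sum_{t:\,\kappa_t<\kappa_{t+1}}t.
\]

\begin{thm}\label{t:q}
For each $D\subseteq\{1,\dots,N-1\}$, the number of
$\gamma\in\Chains(\lambda)$ with $\Des(\gamma)=D$ is $d(\lambda)$ times the
number of permutations in $S_N$ with descent set $D$. Consequently
\[
\sum_{\gamma\in\Chains(\lambda)}q^{\comaj(\gamma)}
=d(\lambda)\prod_{t=1}^N(1+q+\dots+q^{t-1}).
\]
\end{thm}

For instance, the six labelled chains for $n=3$ listed above have comajor
indices $3,1,2,1,2,0$.

We use standard facts about the Schubert polynomials $\Sch_\pi$; see
\cite{Mac}. For a power series $g$ in $y_1,\dots,y_n$, let
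$\langle g\rangle$ be the constant term of
\[
\prod_{i<j}(y_i-y_j)^{-1}\sum_{\pi\in S_n}(-1)^{\ell(\pi)}
g(y_{\pi(1)},\dots,y_{\pi(n)}).
\]
This is the coefficient of $\Sch_{w_0}$ in the Schubert expansion of $g$.
The next lemma is a generating function form of a vanishing statement used
by Gaetz and Gao \cite[Section 3]{GG}.

\begin{lem}\label{l:series}
If $u(y)=1+u_1y+u_2y^2+\cdots$, then
$\bigl\langle\prod_iu(y_i)^{\lambda_n-\lambda_i}\bigr\rangle
=d(\lambda)\,u_1^N$.
\end{lem}

\begin{proof}
Let $\nu_i=\lambda_n-\lambda_i-(n-i)$. By the bialternant formula for the
Schur polynomial $s_\nu$, we need the constant term of
\[
s_\nu\bigl(u(y_1),\dots,u(y_n)\bigr)
\prod_{i<j}\frac{u(y_i)-u(y_j)}{y_i-y_j}.
\]
This is $s_\nu(1,\dots,1)\,u_1^N=d(\lambda)\,u_1^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:q}]
The Pieri rule, in the form given in \cite{Sot,BS}, states that
\[
\Sch_\pi\prod_{i\le k}(1-sy_i)^{-1}
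=\sum s^{\ell(\pi')-\ell(\pi)}\,\Sch_{\pi'}.
\]
The sum is over all sequences of covers in $S_\infty$ that start at $\pi$,
in which every cover admits $k$ and the larger exchanged values increase;
$\pi'$ denotes the end of the sequence. Apply this rule successively to
the factors of
\[
G=\prod_{a=1}^N\ \prod_{b=\lambda_1}^{\lambda_n-1}\
\Bigl(\prod_{i\le k(b)}(1-s_ay_i)^{-1}\Bigr),
\]
in lexicographic order of $(a,b)$. A sequence of covers that ends at $w_0$
stays in $S_n$. So
\[
\langle G\rangle=\sum_{\gamma\in\Chains(\lambda)}F_{\Des(\gamma)},
\]
where the fundamental quasisymmetric polynomial $F_D$ is the sum of
$s_{a_1}\cdots s_{a_N}$ over all $1\le a_1\le\dots\le a_N\le N$ with
$a_t<a_{t+1}$ for $t\in D$.

On the other hand, $G=\prod_iu(y_i)^{\lambda_n-\lambda_i}$ with
$u(y)=\prod_a(1-s_ay)^{-1}$. By Lemma~\ref{l:series},
\[
\langle G\rangle=d(\lambda)(s_1+\dots+s_N)^N
=d(\lambda)\sum_{\sigma\in S_N}F_{\Des(\sigma)}.
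\]
The $F_D$ are linearly independent, which proves the first assertion. The
second follows from MacMahon's formula for the distribution of the comajor
index on $S_N$.
\end{proof}

\section{Connection with Macdonald's formula}\label{s:mac}

Billey, Holroyd and Young remark that their method would require an
extension of \eqref{e:special} to permutations other than $w_0$. We give
one that sums over all permutations of a fixed length. For $\pi\in S_n$,
let $m(\pi)$ be the sum of $\prod_t(j_t-i_t)$ over all sequences of covers
from $\id$ to $\pi$.

\begin{thm}\label{t:ranks}
For $0\le p\le N$,
\[
\sum_{\pi\in S_n:\ \ell(\pi)=p}m(\pi)\,\Sch_\pi(1,\dots,1)
=N(N-1)\cdots(N-p+1).
\]
\end{thm}

The case $p=N$ is \eqref{e:special}. By Macdonald's formula,
$p!\,\Sch_\pi(1,\dots,1)$ is the sum of $a_1\cdots a_p$ over the reduced
words $(a_1,\dots,a_p)$ of $\pi$. So consider the walks in $S_n$ that
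climb $p$ steps from $\id$ in the Bruhat order, with Chevalley's weights,
and then descend to $\id$ in the weak order, with Macdonald's weights. The
theorem says that their total weight is $p!^2\binom Np$.

\begin{proof}
Let $\omega=\sum_i(n-i)y_i$. By Monk's rule,
\[
e^{s\omega}\equiv\sum_{\pi\in S_n}m(\pi)
\frac{s^{\ell(\pi)}}{\ell(\pi)!}\,\Sch_\pi
\]
modulo the ideal generated by the symmetric polynomials without constant
term. The functional $\langle\cdot\rangle$ vanishes on this ideal. For
$\pi,v\in S_n$, the number $\langle\Sch_\pi\Sch_v\rangle$ is $1$ if
$v=w_0\pi$ and is $0$ otherwise. Setting every $x_j=1$ in the Cauchy
identity $\prod_{i+j\le n}(y_i+x_j)=\sum_v\Sch_v(y)\Sch_{vw_0}(x)$
therefore gives
\[
\Bigl\langle e^{s\omega}\prod_i(1+y_i)^{n-i}\Bigr\rangle
=\sum_{\pi\in S_n}m(\pi)\frac{s^{\ell(\pi)}}{\ell(\pi)!}\,
\Sch_{w_0\pi w_0}(1,\dots,1).
\]
By Lemma~\ref{l:series} with $\lambda=(1,\dots,n)$ and $u(y)=e^{sy}(1+y)$,
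the left side is $(1+s)^N$. Conjugation by $w_0$ preserves lengths, covers
and the weights $j-i$, so $m(w_0\pi w_0)=m(\pi)$. Now compare coefficients
of $s^p$.
\end{proof}

\section{Future directions}\label{s:future}

The Sorting Map makes at most $\binom N2$ label exchanges. Our only bound
on the number of rounds of the Cube Map is the number of families with the
given residues.

\begin{open}
Is there a bijection with the properties in Theorem~\ref{t:cubes} that can
be computed in polynomial time, or that avoids the involution principle?
\end{open}

We do not claim that the Chain Map respects descents.

\begin{open}
Prove Theorems~\ref{t:q} and~\ref{t:ranks} bijectively.
\end{open}

Lemma~\ref{l:sorted} uses the one-line notation of a permutation in an
essential way.

\begin{open}
Find a bijection for Stembridge's formula that is uniform over all Weyl
groups.
\end{open}

\end{document}
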